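# Singular orientifolds: conifold points and a universal tadpole relation for weak coupling limits of F-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esole, Fullwood and Yau expressed the total Chern class of a $D_5$ elliptic fibration through the orientifold and the branes of its weak coupling limit. Their identity concerns a specific family with a smooth orientifold. We prove a tadpole relation for every semistable weak coupling limit, with no separate assumption on the singularities of the orientifold or of the branes. Its type IIB side is built from stringy invariants of the limiting discriminant. The pinch point correction for Whitney branes is a special case. A new consequence is that each conifold point of the orientifold contributes $-1/4$ to the D3 tadpole. This gives exact tadpole relations for the $SU(N)$ Tate models, $N\ge3$, with their conifold points present, and for a degree five fibration with five brane-image-brane pairs. The base has any dimension and no Calabi–Yau condition is imposed.

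## 1. Introduction and summary

### 1.1 F-theory and the type IIB tadpole

In a weak coupling limit [Se], an elliptic fibration $\varphi:Y\to B$ degenerates so that
$$j\sim \frac{h^4}{\epsilon^2\Delta'} .$$
The type IIB theory lives on the double cover $X:\zeta^2=h$. The orientifold is $O:\zeta=0$, and the D7-branes wrap the components $D_k$ of $D:\Delta'=0$. Comparing the D3 charges of the two theories suggests that $2\chi(Y)=4\chi(O)+\sum\chi(D_k)$. In many examples this is the degree zero part of an identity on $B$,
$$2\varphi_*c(Y)=4\,c(O)+\sum_k c(D_k). \tag{1.1}$$

Esole, Fullwood and Yau [EFY] proved (1.1) for a limit of the $D_5$ model with three brane-image-brane pairs. Relations of this kind are also known for the $E_8$ model [CDE, AE1], the $E_7$ and $E_6$ models [AE2], the $Q_7$ model [EKY], and several singular models [FW2, EP].

### 1.2 Singular branes and singular orientifolds

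Singularities modify (1.1). The Whitney brane of Sen's original limit needs a correction at its pinch points [CDE, AE1]. Aluffi and Esole asked whether the corrected class is mathematically natural.

Singularities of $X$ are a more serious obstacle. In the limit of an $SU(N)$ Tate model, $X$ has conifold points [DW], and the orientifold involution exchanges their two small resolutions. For $SU(5)$ these are the points of the top Yukawa coupling. Krause, Mayrhofer and Weigand [KMW] matched the tadpoles on bases where such points are absent. Esole and Savelli [ES] changed the limit in order to avoid them.

The closest general results are the stable Sen limit of Clingher, Donagi and Wijnholt [CDW] and the use of Verdier specialization in [AE1, CDW, Fu, FW1]. These express $\varphi_*c(Y)$ through the central fiber of the degeneration, and we use them as our first step. As far as we know, the passage from the central fiber to type IIB data has only been made for particular families with $X$ smooth. We make it in general.

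### 1.3 Synopsis

Let $B$ be a smooth projective variety with a line bundle $\mathscr L$. Let $T\subset\mathbb A^1$ be a Zariski neighborhood of $\epsilon=0$.

**Definition 1.1.** A *semistable weak coupling limit* is a projective morphism $\varphi:\mathcal Y\to B\times T$, with $\mathcal Y$ smooth, such that:

1. $\omega_{\mathcal Y/B\times T}\cong\varphi^*\mathscr L$;
2. the fiber over $\epsilon=0$ is a reduced union $Y_0=C_1+C_2$ of two smooth varieties meeting transversally along an irreducible variety $\Gamma$;
3. over a general point of $B$, the fibers of $C_1$ and $C_2$ are smooth rational curves meeting at two points.

We write $Y$ for the fiber over a general $\epsilon$. We require neither flatness over $B$ nor a section.

The type IIB side uses three constructible functions, defined in Section 2:

- $\langle G\rangle$, an additive stringy version of the indicator function of a divisor $G$;
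- $F$, a stringy count of the fixed points of the orientifold involution;
- $P_\beta$, the part of that count where the conic $y^2-hx^2=\beta$ has no local rational section.

**Theorem 1.2 (Universal tadpole relation).** *In a semistable weak coupling limit, $X$ is normal, $\Gamma\to X$ is a crepant resolution, and*
$$2\varphi_*c(Y)=4\,c_{\rm O7}(O)+c_{\rm D7}(D), \tag{1.2}$$
*where*
$$c_{\rm O7}(O)=c_*\big(3F-2\langle O\rangle\big),\qquad c_{\rm D7}(D)=c_*\big(\langle D\rangle-3P\big).$$
*Here $P=P_{\beta_1}+P_{\beta_2}$, where $\beta_j$ defines the generic conic of $C_j$. If $\varphi$ has a rational section, then $P=P_{\Delta'/h^4}$, so the right side of (1.2) depends only on $h$ and $\Delta'$.*

If $O$ is smooth, then $c_{\rm O7}(O)=c(O)$. If $D$ pulls back to a sum of smooth divisors $D_k$ on $\Gamma$ and both conics have rational points, then $c_{\rm D7}(D)=\sum c(D_k)$. So (1.2) contains (1.1). It also contains the pinch point correction (Proposition 5.1).

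**Theorem 1.3 (Conifold points).** *In a semistable weak coupling limit, suppose that $O$ is smooth except for transversal ordinary double points along a smooth subvariety $\Sigma\subset B$ of codimension three. Let $\widetilde O$ be the blow-up of $O$ along $\Sigma$. Then*
$$2\varphi_*c(Y)=4\,c(\widetilde O)+c_{\rm D7}(D)-12\,c(\Sigma). \tag{1.3}$$

For a fourfold, each conifold point therefore contributes $-1/4$ to $\chi(Y)/24$. This number is independent of the gauge group and of the number of branes through the point.

In Section 6 we construct semistable models for the following limits.

| Model | Orientifold | Branes |
|---|---|---|
| $D_5$ [EFY] | smooth | three pairs |
| degree five | conifold points | five pairs |
| $SU(N)$ Tate, $N\ge3$ | conifold points | a stack of $N$, its image, a Whitney brane |

### 1.4 Notation and conventions

We work over $\mathbb C$ and put $L=c_1(\mathscr L)$. The involution of $X$ is $\sigma$, and $\bar g=\sigma^*g$. A *norm* is a function $g\bar g$ with $g$ a nonzero rational function on $X$. We identify $O$ with the branch divisor $h=0$ in $B$.

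Constructible functions are pushed forward by $f_*1_V(y)=\chi(V\cap f^{-1}(y))$. MacPherson's transformation $c_*$ [Ma] commutes with proper pushforward and sends $1_V$ to $c(V)$ for smooth $V$. Unless stated otherwise, **all functions and classes are pushed forward to $B$**. Classes lie in $A_*(B)\otimes\mathbb Q$.

## 2. Stringy functions

### 2.1 Pairs and divisors

Let $(V,\Theta)$ be a pair, with $\Theta$ not necessarily effective. On a log resolution $\mu:V'\to V$ write
$$K_{V'}+\sum(1-\nu_i)E_i=\mu^*(K_V+\Theta).$$
The pair is *klt* if all the log discrepancies $\nu_i$ are positive. In that case put
$$\operatorname{wt}(x)=\prod_{E_i\ni x}\frac1{\nu_i},\qquad \Phi_{V,\Theta}=\mu_*\operatorname{wt}.$$

We use the following result [Al, dFLNU]: *the function $\Phi_{V,\Theta}$ on $V$ does not depend on the log resolution.* Hence crepant birational pairs, proper over a common base, give the same function on that base. The construction commutes with étale base change. We write $\Phi_V$ when $\Theta=0$.

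For a Cartier divisor $G$ with $\mu^*G=\sum m_iE_i$, define
$$\langle G\rangle=-\frac{d}{ds}\Big|_{s=0}\Phi_{V,\Theta-sG}=\mu_*\Big(\operatorname{wt}(x)\sum_{E_i\ni x}\frac{m_i}{\nu_i}\Big). \tag{2.1}$$
Up to sign, this is the derivative at zero of the local topological zeta function of Denef and Loeser [DL].

The first expression shows that $\langle G\rangle$ can be computed on any crepant model. The second shows that it is linear in $G$. It equals $1_G$ when $V$ and $G$ are smooth and $\Theta=0$.

### 2.2 Involutions

We need the simplest case of the McKay correspondence for pairs [Ba, dFLNU].

**Lemma 2.1.** *Let $M$ be smooth with a klt simple normal crossing boundary. Let $\sigma$ be an involution that preserves the boundary and preserves each of its components through a fixed point. Give $M/\sigma$ the crepant boundary. Then, on $M/\sigma$,*
$$\Phi_{M/\sigma}=\tfrac12\operatorname{wt}+\tfrac32\operatorname{wt}\cdot1_{M^\sigma}.$$

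*Proof.* The fixed locus has normal crossings with the boundary. Blowing it up changes neither term on the right, because the new fixed locus is the preimage of the old one. So we may assume that $M^\sigma$ is a divisor.

The quotient is then smooth with normal crossing boundary. A fixed divisor of log discrepancy $\nu$ maps to a divisor of log discrepancy $\nu/2$. At the image of a fixed point both sides are therefore $2\operatorname{wt}$. At the image of a free orbit both sides are $\operatorname{wt}$. ∎

### 2.3 The functions $F$ and $P_\beta$

Assume that $X$ has canonical singularities, and let $\beta\in\mathbb C(B)^*$. Take a log resolution $B'\to B$ of the divisors of $h$ and $\beta$. Call a component of the normal crossing divisor *branched* if $h$ has odd order along it. Call it *$\beta$-odd* if it is not branched and $\beta$ has odd order along it.

After blowing up pairwise intersections, first of branched and then of $\beta$-odd components, any two components of the same kind are disjoint. We call such a resolution *adapted*.

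The normalization $X'$ of $B'$ in $\mathbb C(X)$ is then a log resolution of $X$. Its ramification divisor $R$ is isomorphic to the union of the branched components. Let $R_\beta\subset R$ be the set of points lying on a $\beta$-odd component. Using the weight function of $X'\to X$, define
$$F=\operatorname{wt}\cdot1_R,\qquad P_\beta=\operatorname{wt}\cdot1_{R_\beta}. \tag{2.2}$$

Lemma 2.1 gives the intrinsic formula
$$3F=2\,\Phi_{B,\frac12O}-\Phi_X. \tag{2.3}$$
In particular $F=1_O$ where $O$ is smooth. Proposition 3.2 will show that $P_\beta$ is also independent of the resolution.

## 3. Conics with two marked points

Everything in this section is étale local on $B$. We trivialize $\mathscr L$ and choose a generator $d\mathbf b$ of $\omega_B$. Then $d\mathbf b/\zeta$ generates $\omega_X$. We keep the assumption that $X$ is canonical.

### 3.1 Models

For $\beta\in\mathbb C(B)^*$, consider the conic $z_1z_2=\beta$ over $\mathbb C(X)$. Extend $\sigma$ by exchanging $z_1$ and $z_2$. The quotient is a conic $\mathcal Q_\beta$ over $\mathbb C(B)$, with a point of degree two at infinity. The expressions
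$$\Omega=\frac{d\mathbf b}{\zeta}\wedge\frac{dz_1}{z_1},\qquad f_\beta=\frac1{z_1+z_2}$$
are invariant and descend to $\mathcal Q_\beta$.

A *model* is a normal variety $V$, proper over $B$, whose generic fiber is the complete conic $\mathcal Q_\beta$. Write
$$-\operatorname{div}\Omega=\Gamma_V+\Theta_V,$$
where $\Gamma_V$ is the closure of the point at infinity. With these boundaries, all models are crepant birational to one another.

Call $V$ *good* if $V$ and $\Gamma_V$ are smooth along $\Gamma_V$, the boundary has simple normal crossings there, and $(V,\Theta_V)$ is klt. In that case $\Gamma_V$ is the only divisor of log discrepancy $\le0$ for the full boundary. So if one model is good, every log resolution of every model is good.

The residue of $\Omega$ along $\Gamma_V$ is $\pm d\mathbf b/\zeta$. Hence $(\Gamma_V,\Theta_V|_{\Gamma_V})$ is crepant birational to $X$, and brackets on it agree with brackets on $X$.

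Let $f$ be a rational function with a simple zero along $\Gamma_V$. For small $\delta>0$, the boundary $\Gamma_V+\Theta_V-\delta\operatorname{div}f$ is klt, and its function $\Phi$ is rational in $\delta$. Let $I(f)$ be the constant term of its Laurent expansion at $\delta=0$. After pushforward, $I(f)$ does not depend on the model.

**Lemma 3.1.** *Let $V$ be good. Let $\tau=df|_{\Gamma_V}$, a rational section of the conormal bundle of $\Gamma_V$. Then*
$$I(f)=\Phi_{V,\Theta_V}\cdot1_{V\setminus\Gamma_V}-\langle\operatorname{div}\tau\rangle .$$

*Proof.* Put $G=\operatorname{div}f-\Gamma_V$, so that $G|_{\Gamma_V}=\operatorname{div}\tau$. The boundary is $\Theta_V+(1-\delta)\Gamma_V-\delta G$.

If we omit the term $\delta G$, the function $\Phi$ equals $\Phi_{V,\Theta_V}$ off $\Gamma_V$ and $\delta^{-1}\Phi_{V,\Theta_V}$ on $\Gamma_V$. Its constant term is the first term of the formula.

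Now restore $\delta G$ and pass to a log resolution. The strict transform $\widehat\Gamma$ of $\Gamma_V$ has log discrepancy $\delta$. Any other component $E_i$ has log discrepancy $\nu_i+\delta(n_i+g_i)$. Here $\nu_i>0$, and $n_i$ and $g_i$ are the orders of $\Gamma_V$ and $G$ along $E_i$.

Off $\widehat\Gamma$ the constant term does not involve the $g_i$. At a point $x\in\widehat\Gamma$ it equals
$$-\Big(\prod_{E_i\ni x}\nu_i^{-1}\Big)\sum_{E_i\ni x}\frac{n_i+g_i}{\nu_i}.$$
By adjunction, $\nu_i$ is also the log discrepancy of $E_i\cap\widehat\Gamma$ over $(\Gamma_V,\Theta_V|_{\Gamma_V})$. So by (2.1) the terms containing the $g_i$ push forward to $-\langle G|_{\Gamma_V}\rangle$. ∎

Write $I(\beta)=I(f_\beta)$. Replacing $z_1$ by $z_1/g$ identifies $\mathcal Q_\beta$ with $\mathcal Q_{\beta/g\bar g}$. This substitution preserves $\Omega$ and multiplies $\tau$ by $g$. The functions $\langle\operatorname{div}g\rangle$ and $\langle\operatorname{div}\bar g\rangle$ have the same pushforward. Lemma 3.1 therefore gives:
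$$I(\beta)-\tfrac12\langle\operatorname{div}\beta\rangle\quad\text{is unchanged when }\beta\text{ is multiplied by a norm.} \tag{3.1}$$

### 3.2 Evaluation

**Proposition 3.2.** *Good models exist, and*
$$I(\beta)=\tfrac12\langle\operatorname{div}\beta\rangle+3F-\tfrac32P_\beta .$$

*Proof.* Fix an adapted resolution $B'$ and use models that dominate it. We prove the identity at a point $x\in B'$, before pushing down to $B$. Statement (3.1) holds at this level too.

On a small étale neighborhood $U$ of $x$, the functions $h$ and $\beta$ are monomials times squares. Squares are norms, and so is $h$. If $x\notin R$, the cover splits over $U$ and every function is a norm. Thus, up to a norm, $\beta$ is one of the following:

- $\beta'=1$, if $x\notin R_\beta$;
- $\beta'=x_1$, an equation of the $\beta$-odd component through $x$, if $x\in R_\beta$.

By (3.1) it suffices to compute $I(\beta')$. Consider the smooth variety
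$$M=\{z_1z_2=\beta'z_0^2\}\subset X'_U\times\mathbb P^2 .$$
The form $dz_1/z_1$ generates its relative dualizing sheaf with logarithmic poles along $z_0=0$. So $-\operatorname{div}\Omega$ is the sum of $\{z_0=0\}$ and the pullback of the crepant boundary of $X'$. This divisor has simple normal crossings.

The locus $z_0=0$ consists of two disjoint sections, exchanged by $\sigma$. Hence $M/\sigma$ is a good model over $U$, which proves the first assertion. The function $f_{\beta'}=z_0/(z_1+z_2)$ is a local equation of these sections, so $\operatorname{div}\tau=0$. Lemma 3.1 gives
$$I(\beta')=\Phi_{M^\circ/\sigma},\qquad M^\circ=M\setminus\{z_0=0\}.$$
We evaluate this by Lemma 2.1. Let $y\in X'$ lie over $x$.

*Case $\beta'=1$.* The fiber of $M^\circ$ over $y$ is $\mathbb C^*$ with constant weight, so it contributes $0$. There are no fixed points over $x$ unless $x\in R$. If $x\in R$ there are two, $z_1=z_2=\pm1$, each of weight $\operatorname{wt}(y)$. Therefore
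$$I(1)(x)=3\operatorname{wt}(y)\,1_R(x).$$

*Case $\beta'=x_1$.* Let $\nu_1$ be the log discrepancy of $x_1=0$ on $X'$. The fiber over $y$ is a pair of lines. Only their intersection point contributes, with weight $\operatorname{wt}(y)/\nu_1=\langle\operatorname{div}x_1\rangle(y)$.

The involution exchanges the boundary components $z_1=0$ and $z_2=0$, so we blow up their intersection before applying Lemma 2.1. The exceptional divisor has log discrepancy $2\nu_1$. It contains two fixed points over $x$, namely $[z_1:z_2]=[1:\pm1]$, each of weight $\operatorname{wt}(y)/2$. Therefore
$$I(x_1)(x)=\tfrac12\langle\operatorname{div}x_1\rangle(y)+\tfrac32\operatorname{wt}(y).$$

Both cases agree with the stated formula. ∎

It follows that $P_\beta$ is independent of the resolution and depends only on $\beta$ modulo norms. In particular, $P_\beta$ vanishes at $b\in B$ whenever $\mathcal Q_\beta$ has a rational section over an étale neighborhood of $b$.

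## 4. The universal tadpole relation

### 4.1 Proof of Theorem 1.2

*Step 1: specialization.* Push the class
$$\frac{c(T\mathcal Y)}{(1+C_1)(1+C_2)}\cap[\mathcal Y]$$
forward to $B\times T$. Since $T$ is open in $\mathbb A^1$, its restrictions to the slices $B\times\{\epsilon\}$ all agree in $A_*(B)$. On $Y$ the class restricts to $c(Y)$. On $C_j$ it restricts, by adjunction, to $c(C_j)-c(\Gamma)$. This gives Verdier's formula in the form used in [CDW, Fu]:
$$\varphi_*c(Y)=c_*\psi,\qquad \psi=1_{C_1\setminus\Gamma}+1_{C_2\setminus\Gamma}. \tag{4.1}$$
The rest of the proof computes $\psi$ pointwise on $B$.

*Step 2: the orientifold.* Condition (1) of Definition 1.1 gives a generator $d\mathbf b\wedge\omega$ of $\omega_{C_j}(\Gamma)$. Let $1/\zeta\in\mathbb C(\Gamma)$ be the residue of $\omega$ on $C_1$. The residue on $C_2$ is its negative.

The residue theorem gives $\bar\zeta=-\zeta$, so $h=\zeta^2$ is a rational section of $\mathscr L^2$ on $B$. This agrees with Sen's $h$, since $dx/y$ has residues $\pm1/\sqrt h$ on the nodal cubic $y^2=x^3+hx^2$.

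The form $d\mathbf b/\zeta$ generates $\omega_\Gamma$. Thus $\zeta$ is a unit times the Jacobian of $\Gamma\to B$, and $h$ is regular. If $h$ had a multiple factor, $d\mathbf b/\zeta$ would have a pole on $\Gamma$. So $X$ is normal and $\Gamma\to X$ is a crepant resolution. In particular $X$ is canonical, and Section 3 applies.

*Step 3: the two conics.* The tensor product of the conormal bundles of $\Gamma$ in $C_1$ and in $C_2$ is trivialized by $\epsilon$. Choose rational sections $\tau_1,\tau_2$ of these bundles with $\tau_1\otimes\tau_2=\epsilon$. Then
$$\operatorname{div}\tau_1+\operatorname{div}\tau_2=0. \tag{4.2}$$

Over $\mathbb C(X)$, the generic conic of $C_j$ has two marked points $p$ and $\bar p$. There is a unique function $z^{(j)}$ with divisor $\bar p-p$ such that $d(1/z^{(j)})=\tau_j$ at $p$. Put
$$\beta_j=z^{(j)}\bar z^{(j)}\in\mathbb C(B)^*.$$
Comparing residues gives $\omega=\pm\zeta^{-1}dz^{(j)}/z^{(j)}$. So $C_j$ is a good model of $\mathcal Q_{\beta_j}$ with $\Theta=0$. Lemma 3.1 and (4.2) now give
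$$\psi=I(\beta_1)+I(\beta_2). \tag{4.3}$$

*Step 4: the $j$-invariant.* For general $b$, the family over $\{b\}\times T$ is a smooth surface with a fiber of type $I_2$. By Kodaira's description [Ko], the nearby fibers are obtained by plumbing the two components. They have the form $\mathbb C^*/q^{\mathbb Z}$, where $q$ is the multiplier acquired in going round the cycle, and $1/j=q+O(q^2)$.

Since $\tau_1\otimes\tau_2=\epsilon$, the plumbing relations at $p$ and $\bar p$ are, to leading order,
$$\frac1{z^{(1)}}\cdot\frac1{z^{(2)}}=\epsilon,\qquad \frac{z^{(1)}}{\beta_1}\cdot\frac{z^{(2)}}{\beta_2}=\epsilon .$$
Composing them gives $q=\epsilon^2\beta_1\beta_2+O(\epsilon^3)$. Hence $\beta_1\beta_2=\Delta'/h^4$, whose divisor on $X$ is $D-8O$.

Proposition 3.2 and (4.3) yield
$$2\psi=\langle D-8O\rangle+12F-3P=4\big(3F-2\langle O\rangle\big)+\big(\langle D\rangle-3P\big). \tag{4.4}$$
Applying $c_*$ proves (1.2).

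Finally, suppose that $\varphi$ has a rational section. It is defined at the generic point of $B\times\{0\}$, and it meets the smooth locus of the fiber there because $\mathcal Y$ is smooth. So one of the conics has a rational point, and its $\beta_j$ is a norm. The other $\beta_j$ equals $\Delta'/h^4$ up to a norm. Thus $P=P_{\Delta'/h^4}$. ∎

### 4.2 Complements

At a general point $b$ of a prime divisor $S\subset B$, the orientifold is smooth and $P(b)=0$. There (4.4) reduces to
$$\operatorname{ord}_S\Delta'=\big(\chi(C_{1,b})-2\big)+\big(\chi(C_{2,b})-2\big). \tag{4.5}$$
So the brane spectrum can be read off from the reducible fibers of $C_1$ and $C_2$.

**Remark 4.1 (Singular total spaces).** Replace condition (1) by $\omega_{\mathcal Y/B\times T}\cong\varphi^*\mathscr L\otimes\mathscr O(E)$. Assume that $E$ is effective and has no component in $Y_0$, that $E+Y_0$ has simple normal crossings, and that $\varphi(E)$ has codimension at least two. Then (1.2) holds with $c(Y)$ replaced by the stringy class $c_*\Phi_{Y,-E}$.

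Indeed, the weight function is a linear combination of the indicator functions of the closed strata of $E$, and Step 1 applies to each stratum. In Step 2, the divisor of $d\mathbf b/\zeta$ becomes $E|_\Gamma$, which is effective and exceptional over $B$. So $X$ is still normal and canonical. In Step 3 one takes $\Theta=-E|_{C_j}$. Step 4 is unchanged.

## 5. Whitney branes and conifold points

### 5.1 The pinch point correction

**Proposition 5.1.** *Suppose that $O$ and the conic bundle*
$$C:\ y^2=hx^2+2\eta xv+\kappa v^2$$
*are smooth. Let $W\subset X$ be the divisor of $\eta^2-h\kappa$, and let $\Lambda\subset B$ be the locus where the conic has rank two. If $\beta$ defines the generic conic of $C$, then*
$$\langle W\rangle-3P_\beta=2\cdot1_\Lambda .$$

*Proof.* Take $\Gamma=\{v=0\}$ and $z_{1,2}=\big(y\pm(\zeta x+\eta v/\zeta)\big)/v$. Then $\beta=\kappa-\eta^2/h$ has divisor $W-2O$. Also $f_\beta=v/2y$, which gives $\operatorname{div}\tau=-O$.

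Counting fibers gives $1_{C\setminus\Gamma}=1_\Lambda+1_O$. So Lemma 3.1 gives $I(\beta)=1_\Lambda+2\cdot1_O$. Proposition 3.2 gives $I(\beta)=\frac12\langle W\rangle+2\cdot1_O-\frac32P_\beta$. Comparing the two proves the claim. ∎

For a general Whitney brane, $2\cdot1_\Lambda$ is the function of the normalization of $W$ minus that of its pinch locus [AE1]. The class of [CDE, AE1] is therefore the special case $c_{\rm D7}(W)$ of a class defined for all branes.

### 5.2 Proof of Theorem 1.3

Blow up $\Sigma$ in $B$. The exceptional divisor of $X'\to X$ has log discrepancy $2$ and fibers $\mathbb P^1\times\mathbb P^1$. The ramification divisor is $R=\widetilde O$. It has log discrepancy $1$ and meets each of these fibers in a conic. The function $\zeta$ vanishes to order one along both divisors.

The weight is $\frac12$ on each exceptional fiber. The conic and its complement both have Euler characteristic $2$. So at a point of $\Sigma$,
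$$F=\tfrac12\cdot2=1,\qquad \langle O\rangle=\tfrac12\big(\tfrac12\cdot2+\tfrac32\cdot2\big)=2 .$$
Thus $3F-2\langle O\rangle=-1$ on $\Sigma$, while the pushforward of $1_{\widetilde O}$ equals $2$ there. Away from $\Sigma$ both functions equal $1_O$. Hence
$$3F-2\langle O\rangle=1_{\widetilde O}-3\cdot1_\Sigma ,$$
and (1.3) follows from (1.2). ∎

**Remark 5.2.** Semistability cannot be dropped. In Sen's original family over a threefold, let $h$ acquire $n>0$ nodes and keep the other coefficients general. Then $Y$ remains smooth and the brane misses the nodes. The numbers $\chi(Y)$, $\chi(\widetilde O)$ and $\chi(\Lambda)$ are the same as for smooth $h$, so (1.3) fails by $12n$. This limit therefore has no semistable model.

## 6. Weak coupling limits

### 6.1 Semistable models of pencils

We use a standard way of resolving the base locus of a pencil. Let $\pi:Z\to B$ be projective. Let $C_j=\{v_j=0\}$, $j=1,2$, be smooth Cartier divisors meeting along $\Gamma$ as in conditions (2) and (3) of Definition 1.1. Assume that, near $C_1\cup C_2$,
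$$K_Z+C_1+C_2=\pi^*(K_B+L).$$

**Lemma 6.1.** *Let $s_1,\dots,s_r$ be sections of line bundles on $Z$ whose product is a section of $\mathscr O(C_1+C_2)$. Suppose that each $s_i$ cuts out a smooth, possibly empty, divisor $G_i$ on $\Gamma$. Then, after shrinking $T$, the family*
$$v_1v_2=\epsilon\,s_1\cdots s_r$$
*has a crepant resolution that is a semistable weak coupling limit. Its central fiber is the union of $C_2$ and the successive blow-up of $C_1$ along the $G_i$.*

*Proof.* We use induction on the number of nonempty $G_i$. If there are none, the family is smooth along its central fiber. By properness it is smooth after shrinking $T$. Condition (1) follows from adjunction.

Otherwise, say $G_r\ne\emptyset$. Let $Z_1=\{v_2b=s_ra\}$ inside the $\mathbb P^1$-bundle over $Z$ with coordinates $[a:b]$. The divisor $a=0$ is isomorphic to $C_2$. The divisor $v_1=0$ is the blow-up of $C_1$ along $G_r$. These two smooth divisors meet transversally along a copy of $\Gamma$, on which $b$ has no zero. By adjunction, their sum with $K_{Z_1}$ is the pullback of $K_Z+C_1+C_2$.

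The family $v_1a=\epsilon\,b\,s_1\cdots s_{r-1}$ in $Z_1$ therefore maps to the original family by a crepant birational morphism. It satisfies the hypotheses with one nonempty divisor fewer. The $G_i$ need not be distinct or transversal to each other. ∎

The $D_5$ limit of [EFY] has this form. In their notation, $Z$ is the second quadric, $v_{1,2}=x\mp y$, $s_1=z$ and $s_2=\chi z+\eta w$. Both conics have rational points at $z=0$, and $O$ and the six branes are smooth. Theorem 1.2 thus recovers their relation. The case $\phi_1=\phi_2=0$, which has the non-Kodaira fiber, is included.

In the next two examples $\mathscr L$ is globally generated and nontrivial. Then $h$ has a zero, over which the fiber of $\Gamma$ is connected. This makes the smooth variety $\Gamma$ irreducible.

### 6.2 A degree five fibration with five brane-image-brane pairs

The models $E_8,E_7,E_6,D_5$ have fibers of degree $1,2,3,4$. For degree five, let $\mathcal S$ be the quintic del Pezzo surface, and let $Y\subset B\times\mathcal S$ be a general divisor of class $L-K_{\mathcal S}$. The lines of $\mathcal S$ give rational sections. Adjunction, with $K_{\mathcal S}^2=5$ and $\chi(\mathcal S)=7$, gives
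$$\varphi_*c(Y)=\Big(\frac{7L}{1+L}+\frac{5L}{(1+L)^3}\Big)c(B). \tag{6.1}$$

On a smooth $X$, a smooth divisor of class $aL$ contributes $\frac{2aL(1+L)}{(1+aL)(1+2L)}c(B)$ [EFY]. This has no pole at $L=-1$, whereas (6.1) does. So no relation (1.1) built from such divisors holds for all bases. We now find a relation with a singular orientifold.

Realize $\mathcal S$ as the blow-up of $\mathbb P^1\times\mathbb P^1$ at the points $0,1,\infty$ of the diagonal. Let $u,u'$ be the coordinates on the two factors. Then $Y$ is a crepant resolution of
$$A(u,u')\,(u\wedge u')=\epsilon\,u_0\,u_1\,(u'_0-u'_1)\,l(u'). \tag{6.2}$$
Here $A$ is a general bilinear form and $l$ is a general linear form, both with coefficients in $H^0(\mathscr L)$. Bertini's theorem gives the hypotheses of Lemma 6.1, with $s_1,\dots,s_4$ the four factors on the right.

Write $A=Q+\phi\,u\wedge u'$ with $Q$ symmetric. Then
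$$\Gamma=\{Q(u,u)=0\}\subset B\times\mathbb P^1,\qquad h=-\det Q .$$
The conifold locus $\Sigma$ is the common zero locus of the three coefficients of $Q$. By (4.5), up to a constant,
$$\Delta'=(\phi^2-h)\prod_{i=1}^4\operatorname{Res}(Q,s_i).$$

On $\Gamma$, the first factor splits into the smooth divisors $D_{0\pm}:\zeta=\pm\phi$. Also on $\Gamma$, the quadratic form factors as $Q(x,x)=(u\wedge x)\,m(x)$, where the linear form $m$ vanishes transversally along $\Sigma\times\mathbb P^1$. So each resultant splits into
$$D_{i+}:\ s_i(u)=0,\qquad D_{i-}:\ \operatorname{Res}(m,s_i)=0 .$$

The $D_{i+}$ are smooth by Bertini. For $i\le3$, the divisor $D_{i-}$ is the blow-up of the smooth hypersurface $\operatorname{Res}(Q,s_i)=0$ along $\Sigma$. The divisor $D_{4-}$ is smooth away from $m=l=0$, and this locus is empty when $\dim B\le4$. Both conics have rational points, so $P=0$. Theorem 1.3 gives the following.

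**Proposition 6.2.** *For $\dim B\le4$, the limit (6.2) has five pairs of smooth branes and*
$$2\varphi_*c(Y)=4\,c(\widetilde O)+\sum_{i=0}^4\big(c(D_{i+})+c(D_{i-})\big)-12\,c(\Sigma).$$
*In higher dimension the same holds with $c(D_{4-})$ replaced by $c_*\langle D_{4-}\rangle$.*

As a check, let $Y$ be a Calabi–Yau fourfold and put $c_i=c_i(B)$. There are $c_1^3$ conifold points, and adjunction on $\Gamma$ gives:

| Locus | Euler characteristic |
|---|---|
| $\widetilde O$, $D_{0+}$, $D_{0-}$ | $2c_1c_2+4c_1^3$ |
| $D_{i+}$, $i=1,2,3$ | $c_1c_2$ |
| $D_{i-}$, $i=1,2,3$ | $c_1c_2+c_1^3$ |
| $D_{4+}$ | $3c_1c_2+7c_1^3$ |
| $D_{4-}$ | $3c_1c_2+8c_1^3$ |

The right side of the relation sums to $24c_1c_2+30c_1^3$. This is twice the value of $\chi(Y)$ given by (6.1).

**Remark 6.3.** Worse singularities occur in the same family. Take $B=\mathbb P^3$, $\mathscr L=\mathscr O(k)$ and $Q=x_1u_0^2+2x_3^ku_0u_1+x_2u_1^2$, with $x_1,x_2$ general of degree $k$ and $x_3$ linear. Bertini's theorem and Lemma 6.1 still apply. Now $h=x_3^{2k}-x_1x_2$, so Theorem 1.2 covers orientifolds with $A_{2k-1}$ points for every $k$.

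### 6.3 The $SU(N)$ Tate models

Let $N\ge3$ and $k=\lfloor N/2\rfloor$. Let $S=\{t=0\}$ be a smooth divisor in $B$. The limit of [DW] is
$$y^2z+a_1xyz+\epsilon a_3t^kyz^2=x^3+a_2tx^2z+\epsilon a_4t^{N-k}xz^2+\epsilon^2a_6t^Nz^3 . \tag{6.3}$$
We assume that the $a_i$ are general sections of globally generated line bundles. Here $h=a_1^2+4a_2t$ and $\Sigma=\{t=a_1=a_2=0\}$.

Substitute $v=\epsilon t^kz$, and for odd $N$ also replace $y$ by $ty$. After removing common factors, (6.3) becomes
$$\begin{aligned}
N=2k:&\quad vH=\epsilon t^kx^3, & H&=y^2+a_1xy-a_2tx^2+a_3yv-a_4xv-a_6v^2,\\
N=2k+1:&\quad vH=\epsilon t^{k-1}x^3, & H&=ty^2+a_1xy-a_2x^2+a_3yv-a_4xv-a_6v^2 .
\end{aligned}$$
Each substitution rescales one coordinate and the equation by the same factor, so it preserves the residue volume form. The Weierstrass discriminant gives $\Delta'=t^N\det H$, up to a constant. Let $W$ be the divisor of $\det H$ on $\Gamma$.

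**Proposition 6.4.** *The limit (6.3) has a semistable model, whose general member is crepant birational to the Tate model. On $\Gamma$, the divisor $t=0$ splits as $S_++S_-$, with $S_+\cong S$ and $S_-\cong\operatorname{Bl}_\Sigma S$. Moreover*
$$2\varphi_*c(Y)=4\,c(\widetilde O)+N\,c(S_+)+N\,c(S_-)+c_{\rm D7}(W)-12\,c(\Sigma).$$

*Proof.* Let $Z$ be the blow-up of the ambient $\mathbb P^2$-bundle along $y=v=t=0$ for even $N$, and along $x=v=t=0$ for odd $N$. The center has codimension three and the equation vanishes on it to order two. So the blow-up is crepant for the family.

Write $t=e_0e_1$, where $e_1=0$ is the exceptional divisor, and keep the same letters for the strict transforms of the coordinates. For even $N$ we get
$$v\,(e_1y^2+a_1xy-a_2e_0x^2+a_3e_1yv-a_4xv-a_6e_1v^2)=\epsilon\,e_0^ke_1^{k-2}x^3 .$$
For odd $N$ we get
$$v\,(e_0y^2+a_1xy-a_2e_1x^2+a_3yv-a_4e_1xv-a_6e_1v^2)=\epsilon\,e_0^{k-1}e_1^kx^3 .$$

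The following sets of variables have no common zero on $Z$:

- for even $N$: $\{x,y,v\}$, $\{e_0,y,v\}$ and $\{e_1,x\}$;
- for odd $N$: $\{x,y,v\}$, $\{e_0,x,v\}$ and $\{e_1,y\}$.

It follows that in each case the six monomials in the bracket have no common zero. So the bracket $v_1$ is a general member of a base point free linear system.

Put $v_2=v$. The varieties $Z$, $\{v=0\}$ and $\{v=e_i=0\}$ are smooth. By Bertini, so are $C_1$, $\Gamma$ and $\Gamma\cap\{e_i=0\}$. The list above also shows that $x$ has no zero on $\Gamma$. Thus Lemma 6.1 applies.

For even $N$, the divisors $e_0=0$ and $e_1=0$ on $\Gamma$ are given by $e_1y+a_1x=0$ and $a_1y=a_2e_0x$ in $\mathbb P^1$-bundles over $S$. They are $S$ and $\operatorname{Bl}_\Sigma S$. For odd $N$ the equations are $a_1y=a_2e_1x$ and $e_0y+a_1x=0$, which give the same two varieties in the other order.

The map $\Gamma\to X$ is finite, hence an isomorphism, away from $\Sigma$. Along $\Sigma$, $h$ is a nondegenerate quadratic form in $t,a_1,a_2$. Theorem 1.3 and the linearity of $\langle\,\cdot\,\rangle$ give the formula. ∎

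We make this explicit for $\dim B=3$. Let $n$ be the number of conifold points, and let $\Lambda$ be the locus where $H$ has rank two. Away from $\Sigma$, the conic bundle $H=0$ is smooth. Completing the square puts it locally in the form of Proposition 5.1, so $\langle W\rangle-3P=2\cdot1_\Lambda$ there.

At a point of $\Sigma$ the conic is reduced. It therefore has a local section, and $P=0$. For even $N$ the conic is smooth, and $W$ misses the point.

For odd $N$, a linear change of $x,y$ gives
$$H=p_0x^2+p_1xy+p_2y^2+yv+cv^2,$$
where $p_0,p_1,p_2$ are local coordinates on $B$. Then $\det H$ is proportional to $ch+p_0$. In the chart $x=1$ of $\Gamma$, with coordinates $(y,\zeta,p_2)$, this function equals $c\zeta^2-\zeta y+p_2y^2$. Near the exceptional curve $\zeta=p_2=0$ it splits into two smooth branches. One contains the curve and the other meets it once. At the remaining point $x=0$ of the curve, $W$ is smooth. So $\langle W\rangle=2+1=3$.

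Since $\chi(S_-)=\chi(S)+n$, we obtain for every $N\ge3$
$$\chi(Y)=2\chi(\widetilde O)+N\chi(S)+\chi(\Lambda)+\big(\lceil N/2\rceil-6\big)\,n . \tag{6.4}$$

As a check, take the Calabi–Yau case and put $d=8c_1-NS$. Then $n=c_1S(2c_1-S)$. The surface $\det H=0$ has class $d$, with a node at each of the $4c_1(3c_1-kS)(4c_1-(N-k)S)$ points of rank one. Hence
$$\chi(\Lambda)=d^3-c_1d^2+c_2d-8c_1(3c_1-kS)\big(4c_1-(N-k)S\big).$$
For $N=5$, formula (6.4) becomes
$$\chi(Y)=12c_1c_2+360c_1^3-750c_1^2S+525c_1S^2-120S^3 .$$
This is the known Euler characteristic of the resolved $SU(5)$ model [EJK].

## 7. Conclusion

The tadpole relation of the $D_5$ model is one case of an identity valid for all semistable weak coupling limits. When there is a section, the type IIB side is determined by the leading term of the discriminant. The pinch point and conifold corrections both come from this one formula. With the conifold term, tadpole matching extends to the $SU(N)$ Tate models without removing their Yukawa points, and to a degree five model for which no universal relation with smooth divisors of classes $aL$ exists.

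We have assumed a smooth base, which excludes O3-planes, and a central fiber with two components. The value $-1/4$ has been derived from the geometry of F-theory. An independent derivation within type IIB string theory remains to be found.
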